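# A short proof of quantized blow-up for equivariant Schrödinger maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jendrej, Xu, Yuan and Zhao proved that for every $L\ge1$, a codimension-$(2L-1)$ set of smooth 1-equivariant Schrödinger maps blows up at the rate $(T-t)^L|\log(T-t)|^{-2L/(2L-1)}$. We give a short proof of this theorem. The initial data are explicit. The proof uses a single energy estimate and Duhamel's formula for the free Schrödinger equation. It needs no approximate blow-up profile, no orthogonality conditions and no virial functional.

## 1. Introduction

We consider
$$u_t=u\times\Delta u,\qquad u(t):\mathbb R^2\to\mathbb S^2,\tag{1.1}$$
for 1-equivariant maps $u=e^{\theta R}v(t,r)$, where $R=e_3\times$. The ground state $Q$ has profile $v=(2r,0,1-r^2)/(1+r^2)$.

**Theorem A** (Jendrej–Xu–Yuan–Zhao [7]). *For every integer $L\ge1$ there is a codimension-$(2L-1)$ set of smooth 1-equivariant data, arbitrarily close to $Q$ in $\dot H^1$, whose solutions blow up at a finite time $T$ in the following way. There are $C^1$ functions $\lambda>0$ and $\Theta$, and $u^*\in\dot H^1$, $C>0$, $\Theta^*\in\mathbb R$, such that as $t\uparrow T$,*
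$$u(t)-e^{\Theta(t)R}Q(\cdot/\lambda(t))\to u^*\ \text{in }\dot H^1,\qquad \Theta(t)\to\Theta^*,\qquad \lambda(t)=\frac{(C+o(1))(T-t)^L}{|\log(T-t)|^{\frac{2L}{2L-1}}}.\tag{1.2}$$

As in [7], codimension is meant in the parametrized sense. After any sufficiently small smooth equivariant perturbation of the data, with smallness measured using at most $2L+2$ derivatives, one can adjust $2L-1$ real parameters to obtain (1.2). No manifold structure is asserted.

The case $L=1$ is due to Merle, Raphaël and Rodnianski [13]. Perelman [14] constructed solutions with a continuum of power rates. To my knowledge, [7] contains the only previous proof for $L\ge2$. It follows the scheme of Raphaël and Schweyer [15]. It builds an approximate solution of order $L+2$, uses coercivity of iterated linearized operators, propagates a hierarchy of energies, and corrects the top energy by Morawetz and virial functionals. For other Schrödinger-type equations, the top energy has been controlled by integrability [8] or by Kato smoothing [11].

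### The result

Let $\mathcal M$ be the set of smooth 1-equivariant maps with $\nabla u\in H^\infty$, $u(0)=e_3$ and $u(\infty)=-e_3$. Put $d_k(u,u')=\|\nabla(u-u')\|_{H^{k-1}}$. We use the stereographic coordinate
$$w=\frac{v_1-iv_2}{1-v_3},$$
in which $e^{\Theta R}Q(\cdot/\lambda)$ is $\lambda e^{-i\Theta}/r$. For $G\in C_c^\infty((0,\infty);\mathbb C)$ set
$$Z_G(t)=1+\int_0^\infty e^{ir^2/4t}\,G(r)\,\frac{dr}r .$$
This function is smooth on $[0,\infty)$, and $Z_G-1$ vanishes to infinite order at $t=0$.

**Theorem 1.** *Suppose that $Z_G\neq0$ on $[0,1)$ and that $Z_G$ vanishes to order exactly $L$ at $t=1$. Let $G_c=G+\sum_{k=1}^{2L-1}c_kG_k$, with $c\in\mathbb R^{2L-1}$ and $G_k\in C_c^\infty((0,\infty);\mathbb C)$. Write $Z_c=Z_{G_c}$, and suppose that*
$$(T,c)\longmapsto a=\big(Z_c^{(j)}(T)\big)_{0\le j<L}\in\mathbb C^L\tag{1.3}$$
*has invertible differential at $(1,0)$. Let $u_{\varepsilon,c}\in\mathcal M$ be given by*
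$$w=\frac\varepsilon r\big(1+|\log\varepsilon|\,G_c(r)\big).$$
*Fix $c_0>0$. For every sufficiently small $\varepsilon>0$ there is $\eta>0$ with the following property. Every $d_{2L+2}$-continuous family $(\tilde u_c)_{|c|\le c_0}$ in $\mathcal M$ with $d_{2L+2}(\tilde u_c,u_{\varepsilon,c})\le\eta$ contains a datum whose solution blows up in finite time and satisfies (1.2).*

*Theorem 1 implies Theorem A.* The functions $Z_G-1$ are exactly the functions $\int e^{ix/t}k(x)\,dx$ with $k\in C_c^\infty(0,\infty)$. They form an algebra, because products correspond to convolutions. Take such a $k\ge0$ with integral $1$, and put
$$\omega(t)=\int e^{ix(1/t-1)}k(x)\,dx.$$
Then $|\omega|<1$ on $[0,1)$, $\omega(1)=1$ and $\omega'(1)\ne0$. So we may take $Z_G=(1-\omega)^L$.

The $(L-1)$-jets at $t=1$ of $\omega(1-\omega)^j$, $0\le j<L$, form a basis of $\mathbb C^L$. Hence we can choose the $G_k$ so that the jets of $Z_{G_k}-1$ complete $(0,\dots,0,Z_G^{(L)}(1))$ to a real basis. This is the hypothesis on (1.3).

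The family $\tilde u_c=(u_{\varepsilon,c}+h)/|u_{\varepsilon,c}+h|$ is admissible for every small smooth equivariant perturbation $h$, which gives the codimension statement. Finally, $\|u_{\varepsilon,c}-Q(\cdot/\varepsilon)\|_{\dot H^1}=O(\varepsilon|\log\varepsilon|)$. So the rescaled solutions $u(\varepsilon^2t,\varepsilon x)$ start arbitrarily close to $Q$, and they still satisfy (1.2). ∎

### What is new

The rates are those of [7]. The explicit criterion in Theorem 1 and the following three features of the proof are new.

1. **No profile is constructed.** The unperturbed data are exactly harmonic near the bubble, and an incoming wave drives the collapse.
2. **One energy suffices.** We estimate the $L$-th *time* derivative of the gauged field. The critical quadratic form in this estimate has the favourable sign (Lemma 8).
3. **The rate comes from the free propagator.** Duhamel's formula gives a scalar ODE for the rate. It tolerates logarithmic losses in the energy estimate, so no sharp bound on the radiation is needed.

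Several ideas are borrowed. The gauge is that of Chang–Shatah–Uhlenbeck [3], in the form used in [6, 1]. Bejenaru and Tataru [1] used data that are harmonic off an annulus, and read the scale from a point value. The sign of the time derivative of the conjugated potential was exploited in [16]. Trading space derivatives for time derivatives goes back to Kato [9], and nonlinear adapted derivatives appear in [10, 8]. Nonlocal laws for the scale are known for the harmonic map heat flow [2, 4]. The last step is a standard topological shooting argument.

The only result about Schrödinger maps that we quote is the classical local theory.

## 2. The equations

Norms $\|\cdot\|_q$ of radial functions are taken with respect to $r\,dr$. We write $\langle f,g\rangle=\operatorname{Re}(\bar fg)$ and $(f,g)=\int\langle f,g\rangle\,r\,dr$. We will use
$$\|f\|_\infty^2\le2\|f_r\|_2\|f/r\|_2.\tag{2.1}$$
The Hardy operator $\mathcal H\varphi=r^{-2}\int_0^r\varphi\,s\,ds$ is bounded on $L^2$ and on $L^\infty$.

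### Local theory

We quote the following [17, 5, 12].

*If $\nabla u_0\in H^2$, then (1.1) has a unique solution with $\nabla u\in L^\infty([0,t_0];H^2)$, where $t_0>0$ depends only on a bound for $\|\nabla u_0\|_{H^2}$. For $k\ge2$, $\sup_{[0,t_0]}\|\nabla u\|_{H^k}$ is bounded in terms of $\|\nabla u_0\|_{H^k}$.*

Thus the flow preserves $\mathcal M$ and the energy, and a solution continues as long as $\|\nabla u\|_{H^2}$ is bounded.

If data converge in $d_{2L+2}$, the solutions converge in $d_{2L+1}$, uniformly on compact subintervals of the lifespan of the limit. Indeed, on $[0,t_0]$ compactness and uniqueness give weak convergence. Conservation of energy makes the convergence strong in $\dot H^1$. One then interpolates and iterates.

Convergence in $d_3$ implies uniform convergence. This follows from (2.1) for the horizontal components, and then from $|u|=1$ for the third.

We work in the $d_3$-open set
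$$\mathcal O=\Big\{u\in\mathcal M:\ \inf_{x\ne0}\frac{|u(x)-e_3|}{\min(1,|x|)}>0\Big\}.$$
Equivalently, $u\in\mathcal O$ when $|w|\le C(1+1/r)$ for some $C$. In $\mathcal O$, equation (1.1) reads
$$w_t=i\Big[w_{rr}+\frac{w_r}r-\frac w{r^2}-\frac{2\bar w}{1+|w|^2}\Big(w_r^2-\frac{w^2}{r^2}\Big)\Big].\tag{2.2}$$

### The gauge

Define
$$\vartheta=\int_r^\infty\frac{2\operatorname{Im}(\bar ww_r)}{1+|w|^2}\,ds,\qquad m=\frac{2e^{i\vartheta}}{1+|w|^2},$$
$$\psi=m\Big(w_r+\frac wr\Big),\qquad p=mw_t,\qquad z=re^{i\vartheta}w,$$
$$\chi=\frac{mw}r=\frac{2z}{r^2+|z|^2},\qquad n=\frac{2|z|^2}{r^2+|z|^2},\qquad M=1-\frac n2 .$$
For a harmonic map, $\psi=0$ and $z$ is constant. In general $z$ is a local complex scale. We have
$$|u_t|=|p|,\qquad|\nabla u|^2=|\psi-\chi|^2+|\chi|^2,\qquad\Big|v_r-\frac{v_3v-e_3}r\Big|=|\psi|.\tag{2.3}$$

From now on, an integer subscript on a function of $(t,r)$ denotes time derivatives. For example, $\psi_j=\partial_t^j\psi$. Using (1.1), we may regard these derivatives as functions of $u(t)$.

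**Lemma 2.** *On $\mathcal O$, the functions $e^{2i\theta}\psi_L\in H^1(\mathbb R^2)$ and $e^{2i\theta}\psi_j\in H^2(\mathbb R^2)$, $j<L$, depend continuously on $u$ in $d_{2L+2}$. The functions $z_j\in C(0,\infty)$, $j\le L$, depend continuously on $u$ in $d_{2L+1}$.*

*Proof.* For $j\ge1$, $\partial_t^ju$ is a polynomial in $u$ and its derivatives, with $2j$ derivatives in each term. So it is continuous from $d_k$ to $H^{k-2j}$ when $k\ge\max(2j,3)$.

On $r\ge r_0>0$, $w$ is a smooth function of $v$. Also $\partial_r\vartheta_j\in L^1(dr)$ there, because $w_r$, $w/r$ and their time derivatives lie in $L^2$. The claims in this region follow from the product rule.

Near the origin put $\tilde w=1/w$ and $\tilde m=mw^2$. Then $\Omega=e^{i\theta}\tilde w$ is a smooth function of $u$, namely its other stereographic coordinate, and
$$e^{2i\theta}\psi=-\tilde m\,(\partial_{x_1}+i\partial_{x_2})\Omega,\qquad \frac{\tilde m_r}{\tilde m}=-\frac{2\bar{\tilde w}\tilde w_r}{1+|\tilde w|^2}.$$
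Locally, $\Omega_j\in H^4\subset C^2$ for $j<L$, and $\Omega_L\in H^2\subset W^{1,4}$. Hence $\tilde m_j\in W^{2,\infty}$ for $j<L$ and $\tilde m_L\in W^{1,4}$, all continuously in $u$. The product rule concludes the proof. ∎

Writing the gradient and the Hessian in polar coordinates, and using (2.1), gives for radial $f$
$$\begin{gathered}\|f\|_2+\|f_r\|_2+\|f/r\|_2\sim\|e^{2i\theta}f\|_{H^1},\\ \|f\|_{H^2}+\|f/r\|_\infty\lesssim\|e^{2i\theta}f\|_{H^2}.\end{gathered}\tag{2.4}$$
Lemma 2 holds for every $L$. So along a solution in $\mathcal O$, $\psi$ is smooth in time in all these norms. Locally in time, $\chi$, $n$ and their time derivatives are bounded, and those of $\chi$ and $n/r$ lie in $L^2(r>1)$. These facts justify the differentiations and integrations by parts below.

**Lemma 3.** *Put $A=-\vartheta_t-\operatorname{Im}(\bar zp)/r$. Then*
$$p=i\Big(\psi_r+\frac nr\psi\Big),\qquad\psi_t+iA\psi=p_r+\frac{1-n}rp,\tag{2.5}$$
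$$z_r=\frac r2\psi+\frac{z^2\bar\psi}{2r},\qquad\vartheta=\int_r^\infty\operatorname{Im}(\bar z\psi)\frac{ds}s,\qquad p=\frac{2r(z_t-i\vartheta_tz)}{r^2+|z|^2},\tag{2.6}$$
$$\psi=-\frac1M\int_0^rM\Big(ip+\frac{\langle z,\psi\rangle}s\psi\Big)ds.\tag{2.7}$$
*Moreover,*
$$i\psi_t+\Delta\psi=W\psi,\quad W=U-\tfrac12|\psi|^2,\quad U=\int_r^\infty V\,\frac{ds}s,\quad V=|\psi-2\chi|^2+\frac{2n^2}{r^2}.\tag{2.8}$$
*Finally, let $\alpha=(\alpha',\alpha'')=\big(4\chi-2\psi,\ 4(2-n)\chi-4\psi\big)$. Then*
$$U_t=\frac{\langle\alpha',p\rangle}r-\int_r^\infty\langle\alpha'',p\rangle\frac{ds}{s^2}.\tag{2.9}$$

*Proof.* By definition,
$$\frac{m_r}m=-\frac{2\bar ww_r}{1+|w|^2},\qquad\frac{m_t}m=-\frac{2\bar ww_t}{1+|w|^2}-iA.$$
Differentiating the definitions and using (2.2) gives (2.5), (2.6) and
$$n_r=r\langle\chi,\psi-\chi\rangle,\qquad n_t=r\langle\chi,p\rangle,\qquad r\chi_r=(1-n)(\psi-\chi)-\chi.$$
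In particular $rM_r=M(n-\langle z,\psi\rangle)$. Together with (2.5), this gives (2.7).

Combining the two equations in (2.5) gives $i\psi_t+\Delta\psi=W\psi$ with $W=A+n^2/r^2-n_r/r$. The identity $m_{rt}=m_{tr}$ gives
$$A_r=\operatorname{Im}\big(\bar p(\psi-\chi)\big)=-\Big\langle\psi_r+\frac nr\psi,\ \psi-\chi\Big\rangle.$$
We also have
$$\Big(\frac{n^2}{r^2}\Big)_r=\frac{2n}r\langle\chi,\psi-\chi\rangle-\frac{2n^2}{r^3},\qquad\Big(\frac{n_r}r\Big)_r=\langle\chi,\psi_r\rangle+\langle\chi_r,\psi-2\chi\rangle.$$
Hence $W_r=-\langle\psi,\psi_r\rangle-V/r$. Since $W(\infty)=0$, this proves (2.8).

Since $|\psi-2\chi|^2=|\psi|^2-4n_r/r$, we can write
$$U=\frac{4n}{r^2}+\int_r^\infty\Big(\frac{|\psi|^2}s-\frac{8n-2n^2}{s^3}\Big)ds.$$
By (2.5), $\partial_t|\psi|^2=\frac2r\partial_r(r\langle\psi,p\rangle)$. Differentiating $U$ in time and integrating by parts gives (2.9). ∎

## 3. The bootstrap

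We parametrize $(T,c)$ near $(1,0)$ by $a\in\mathbb C^L$, $|a|\le a_0$, through (1.3). We take $a_0$ so small that $T\in[\frac12,2]$ and $|c|\le\min(1,c_0)$. Let $u$ be the solution with datum $\tilde u_c$.

Small constants are chosen in the order $\kappa,a_0,\varepsilon,\eta$. Implicit constants depend only on $L$, $G$ and the $G_k$. Until the last part of Section 7, $o(1)$ tends to zero with $\varepsilon$, uniformly in $t$ and $a$.

Define the explicit functions
$$\tau=T-t,\qquad\ell_0=2|\log\varepsilon|,\qquad\ell=\ell_0+(2L-1)\log\frac T\tau,$$
$$\mu=\varepsilon\Big(\frac{\ell_0}\ell\Big)^{\frac{2L}{2L-1}},\qquad\Lambda=\mu\tau^L,\qquad\rho=\tau^{1/2}\ell^{-10}.$$
Here $\Lambda$ is the expected size of the bubble. We call $r\le\rho$ the *inner* region and $r\ge\rho$ the *outer* region.

Write $X\lessapprox X'$ for $X\le C\ell^CX'$. Note that $\varepsilon\ell_0\ell^{-2}\le\mu\le\varepsilon$. Also $(\varepsilon\tau)^\beta\ell^C=o(1)$ for all $\beta,C>0$, so any power of $\varepsilon\tau$ absorbs logarithms.

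Put $Z_*(t)=Z_G(t/T)$. For $0\le j\le L$, define
$$\zeta_j(t)=z_j(t,\Lambda(t)),\qquad\delta_j=\frac{\zeta_j}\mu-Z_*^{(j)},\qquad Y_j=\tau^{j-L}\delta_j .$$
Let $Y=(Y_0,\dots,Y_{L-1})$, $\lambda=|\zeta_0|$, $y=r/\lambda$ and $f=\psi_L$.

We say that $u$ is *trapped* on $[0,t']$, where $t'<T$, if it exists there, stays in $\mathcal O$, and satisfies
$$|Y|\le\kappa,\qquad|Y_L|\le\kappa,\tag{B1}$$
$$\|f_r\|_2+\|f/r\|_2+\tau^{-1/2}\|f\|_2\le\ell^6\mu/\tau,\tag{B2}$$
$$|\psi_j|\le\ell^6\mu\tau^{L-1-j}\min(1,r/\Lambda)\qquad(r\le\rho,\ j<L).\tag{B3}$$

**Lemma 4.** *Let $g_c=G_c'/r$. If $\eta$ is small, then $\tilde u_c\in\mathcal O$ and $\delta_j(0)=o(1)$ for $j\le L$. Moreover,*
$$e^{2i\theta}\big(\psi_j(0)-\varepsilon\ell_0(i\Delta)^jg_c\big)=O(\varepsilon^2)$$
*in $H^2$ for $j<L$, and in $H^1$ for $j=L$. In particular, (B1)–(B3) hold at $t=0$ with their right sides halved.*

*Proof.* By Lemma 2 and compactness of the parameter set, it suffices to treat $u_{\varepsilon,c}$.

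Off a fixed annulus this map is harmonic. There, at $t=0$, we have $w_j=0$ for $j\ge1$, and $\psi_j=\partial_r\vartheta_j=0$ for $j\ge0$.

On the annulus, $w=O(\varepsilon\ell_0)$ in every $C^k$. By (2.2),
$$w_j=\big(i(\Delta-r^{-2})\big)^jw+O(\varepsilon^3\ell_0^3),$$
and $\vartheta_j$ and $\partial_t^j(m-2)$ are $O(\varepsilon^2\ell_0^2)$. The claim for $\psi_j$ follows from $(\partial_r+r^{-1})(\Delta-r^{-2})=\Delta(\partial_r+r^{-1})$. Near the origin $z_j=\varepsilon\,\partial_t^je^{i\vartheta}$, which gives the claim for $\delta_j$. The last assertion follows from (2.4), since $\rho(0)=o(1)$. ∎

In Sections 4–6 we assume that $u$ is trapped. We first record some direct consequences.

On $[0,T]$, $Z_*$ is $\tau^L$ times a smooth nonvanishing function. So for small $\kappa$, (B1) gives
$$\lambda\sim\Lambda,\qquad|\zeta_j|\lesssim\lambda\tau^{-j},\qquad\frac{\zeta_1}{\zeta_0}=-\frac L\tau+O\Big(1+\frac\kappa\tau\Big).\tag{3.1}$$
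In particular $\lambda^2/\rho^2\lessapprox\varepsilon^2\tau$.

Put $\nu_j=1$ for $j<L$ and $\nu_L=1/\tau$. Integrating (B2) in time, and using Lemma 4 and (2.1), we get for $j\le L$
$$\|\partial_r\psi_j\|_2+\|\psi_j/r\|_2+\|\psi_j\|_\infty\lessapprox\varepsilon\nu_j,\qquad\|\psi_j\|_2\lessapprox\varepsilon\nu_j^{1/2}.\tag{3.2}$$
Also $\|f\|_\infty\lesssim\ell^6\mu/\tau$. Since $W$ is real, $\|\psi\|_2=\|\psi(0)\|_2=o(1)$.

## 4. Estimates at a fixed time

Let $\mathrm{lg}=1+\log_+(\Lambda/r)$. Put $\mathrm{lg}_j=1$ for $j<L$ and $\mathrm{lg}_L=\mathrm{lg}$.

**Lemma 5.** *Let $j\le L$. In the inner region,*
$$|z_j-\zeta_j|\lesssim\ell^{-14}\lambda\tau^{-j}\,\mathrm{lg}_j,\qquad\int_0^\rho|z\psi|\frac{dr}r\lesssim\ell^{-14}.\tag{4.1}$$
*In the outer region, $|z|\le r$ and $\|z_j/r\|_\infty\lessapprox\varepsilon\nu_j^{1/2}$. If $X$ is any of $z/r^2$, $\chi$, $n/r$, $\alpha$, then in the outer region*
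$$\|X_j\|_\infty+\|p_j\|_2\lessapprox\varepsilon\nu_j,\qquad\|X_j\|_2\lessapprox\varepsilon\nu_j^{1/2}.\tag{4.2}$$
*For all $r>0$ and $1\le j\le L$,*
$$\tau^j|\vartheta_j|\lessapprox\varepsilon^2\tau^{1/2}\,\mathrm{lg}.\tag{4.3}$$

*Proof.* For $j\ge1$, differentiating (2.6) in time gives
$$\partial_rz_j=\frac{z\bar\psi}rz_j+\frac r2\psi_j+O\Big(\frac1r\sum|z_{j_1}z_{j_2}\psi_{j_3}|\Big).\tag{4.4}$$
The sum is over $j_1+j_2+j_3=j$ with $j_1,j_2<j$.

*Inner region.* By (B2) and (B3), for $r\le\rho$ and $k\le L$,
$$\Big|\int_\Lambda^r\Big(s+\frac{\lambda^2}s\Big)|\psi_k|\,ds\Big|\lesssim\ell^6\lambda\tau^{-k-1}(\rho^2+\lambda^2\ell\,\mathrm{lg}_k)\lesssim\ell^{-14}\lambda\tau^{-k}\,\mathrm{lg}_k.$$
Integrate the first equation in (2.6) from $r=\Lambda$. As long as $|z|\le2\lambda$, we get $|z-\zeta_0|\lesssim\ell^{-14}\lambda$. By continuity this holds on $(0,\rho]$, and the second bound in (4.1) follows. Gronwall's inequality in (4.4) then gives the first bound, by induction on $j$.

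*Outer region.* As long as $|z|\le r$, we have
$$|z(r)|\le2\lambda+\int_\rho^r|\psi|\,s\,ds\le r\Big(\frac{2\lambda}\rho+\|\psi\|_2\Big)=o(1)\,r.\tag{4.5}$$
So (4.5) holds for all $r\ge\rho$. Hardy's inequality gives $\|z/r^2\|_{L^2(r\ge\rho)}=o(1)$, and hence $\int_\rho^\infty|z\psi|\,dr/r=o(1)$.

Suppose inductively that $|z_k|/r\lessapprox1$ for $k<j$. Then (4.4) and Gronwall's inequality give
$$|z_j(r)|\lessapprox\varepsilon\tau\nu_j+\sum_{k\le j}\int_\rho^r|\psi_k|\,s\,ds,$$
where we used $|z_j(\rho)|\lesssim\varepsilon\tau\nu_j$. For $j=0$ this bound is contained in (4.5). The estimates for $z_j/r$ and $z_j/r^2$ follow from (3.2), Cauchy–Schwarz and Hardy's inequality.

The functions $\chi$ and $n/r$ are real-linear in $z/r^2$, with coefficients that are smooth functions of $z/r$. So the product rule and (2.5) give the rest of (4.2).

*The phase.* Differentiate the formula for $\vartheta$ in (2.6) $j$ times. By (4.1), (B2) and (B3), the inner part of the integral is $\lessapprox\lambda^2\tau^{-j-1}\mathrm{lg}$. By the $L^2$ bounds in (3.2) and (4.2), the outer part is $\lessapprox\varepsilon^2\nu_j^{1/2}$. This gives (4.3). ∎

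Fix a time $t$. Write $X=O_k(X')$ if $|\partial_t^jX|\lesssim\tau^{-j}X'$ at time $t$ for all $j\le k$. This notation respects products. We compare $z$ with the polynomial
$$\hat z(t')=\sum_{j\le L}\zeta_j(t)\frac{(t'-t)^j}{j!}.$$
Let $\hat\chi,\hat n,\hat M$ be $\chi,n,M$ with $z$ replaced by $\hat z$, and put
$$\hat p=\frac{2r\hat z_t}{r^2+|\hat z|^2},\qquad\hat\psi=-\frac i{\hat M}\int_0^r\hat M\hat p\,ds=-i\hat z_t\,\Gamma\Big(\frac r{|\hat z|}\Big),$$
where
$$\Gamma(y)=(1+y^{-2})\log(1+y^2)-1.$$
We have $\Gamma\sim\log(1+y^2)$, and $(y\partial_y)^k\Gamma=O(\min(1,y^2))$ for $k\ge1$.

Write $D=r^2+\lambda^2$. By (4.1), in the inner region,
$$\chi=O_j(\mathrm{lg}_j\,\lambda/D),\qquad n=O_j(\mathrm{lg}_j\,\lambda^2/D)\qquad(j\le L).\tag{4.6}$$

**Lemma 6.** *In the inner region,*
$$p-\hat p=O_{L-1}\Big(\ell^{-14}\,\mathrm{lg}\,\frac{\lambda r}{\tau D}\Big),\qquad\psi-\hat\psi=O_{L-1}\Big(\ell^{-13}\frac\lambda\tau\min(1,y)\Big).\tag{4.7}$$
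*Consequently, for $j<L$,*
$$\psi_j=-i\zeta_{j+1}\Gamma(y)+O\big(\lambda\tau^{-j-1}\min(1,y)\big),\qquad|\psi_j|\lesssim\lambda\tau^{-j-1}\log(1+y).\tag{4.8}$$
*In particular, (B3) holds with $C\ell$ in place of $\ell^6$.*

*Proof.* The bound for $p-\hat p$ follows from (2.6), (4.1) and (4.3).

In (2.7) we have $M/\hat M=1+O_{L-1}(\ell^{-14})$ and $\hat M^{\pm1}=O_{L-1}((r^2/D)^{\pm1})$. By (B3),
$$\frac{\langle z,\psi\rangle}r\psi=O_{L-1}\Big(\ell^{12}\frac{\lambda^2}\tau\cdot\frac{\lambda r}{\tau D}\Big),$$
and $\ell^{12}\lambda^2/\tau\le\ell^{-14}$. Integrating gives $\psi-\hat\psi=O_{L-1}(\ell^{-14}\lambda\tau^{-1}\Gamma\,\mathrm{lg})$. This proves (4.7), because $\Gamma\,\mathrm{lg}\lesssim\ell\min(1,y)$ for $r\le\rho$. Differentiating the explicit formula for $\hat\psi$ gives (4.8). ∎

The next lemma says that the source term in the equation for $\psi_{L-1}$ is nearly a point mass.

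**Lemma 7.** *We have $U\lesssim r^{-2}+\varepsilon^2\ell^C$. The function $N=\partial_t^{L-1}(W\psi)$ belongs to $L^1$ and satisfies*
$$|N(\rho)|+\int_\rho^\infty|N_r|(1+r)\,dr\lessapprox\varepsilon^3,\tag{4.9}$$
$$\int_0^\rho|N|\,r\,dr\lesssim\mu,\qquad\int_0^\rho N\,r\,dr=-2i\zeta_L+O(\ell^{-14}\mu).\tag{4.10}$$

*Proof.* Let $j<L$, and consider first the outer region. By (3.2) and (4.2), $V_j$ is $\lessapprox\varepsilon^2$ in $L^1\cap L^\infty$. Hence $|U_j|\lessapprox\varepsilon^2\min(1,r^{-2})$, and $W_j$ is $\lessapprox\varepsilon^2$ in $L^2\cap L^\infty$. It follows that $N$ and
$$N_r=\partial_t^{L-1}\big(W\psi_r-\langle\psi,\psi_r\rangle\psi-V\psi/r\big)$$
are $\lessapprox\varepsilon^3$ in $L^1\cap L^2(r\ge\rho)$. This gives (4.9), since $\int_\rho^1dr/r\lesssim\ell$.

In the inner region, $\lambda/\tau\lesssim\ell^{-20}\lambda/D$. So (4.6) and (4.8) give $V=O_{L-1}(\lambda^2/(r^2D))$. Hence $U$ and $W$ are
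$$O_{L-1}\Big(\frac{\lambda^2}{r^2D}+\varepsilon^2\ell^C\Big).$$
Using (4.8) again,
$$\int_0^\rho|N|\,r\,dr\lesssim\mu\int_0^\infty\frac{\log(1+y)}{y(1+y^2)}\,dy+\mu\varepsilon^2\tau\ell^C\lesssim\mu.$$

Finally, $N=if+\Delta\psi_{L-1}$ by (2.8), and $r\psi_r=-irp-n\psi$ by (2.5). Thus
$$\int_0^\rho N\,r\,dr=-\partial_t^{L-1}(irp+n\psi)\big|_{r=\rho}+O(\rho^2\|f\|_\infty).$$
By (4.6), (4.7) and $\lambda^2/\rho^2\lessapprox\varepsilon^2\tau$, this equals $-2i\zeta_L+O(\ell^{-14}\mu)$. ∎

## 5. The energy estimate

By (2.9) and Fubini's theorem, $\int U_t\varphi\,r\,dr=\mathcal T(\alpha,p,\varphi)$, where
$$\mathcal T(\alpha,p,\varphi)=\int_0^\infty\big(\langle\alpha',p\rangle\varphi-\langle\alpha'',p\rangle\mathcal H\varphi\big)\,dr.$$
Let $\mathcal T_J$ be the same integral over an interval $J$, and put $\phi^*(r)=\sup_{s\le r}|\phi(s)|$. Since $r^{-1}\mathcal H|f|\le\mathcal H(|f|/r)$, Hardy's inequality gives, for arbitrary arguments,
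$$|\mathcal T_J(\alpha,p,\langle\phi,f\rangle)|\lesssim\big\||\alpha|\,|p|\,\phi^*\big\|_{L^2(J)}\,\|f/r\|_2.\tag{5.1}$$

Evaluate the hatted quantities at time $t$, and put
$$\hat\alpha=\big(4\hat\chi,\ 4(2-\hat n)\hat\chi\big),\qquad B=\partial_r+\frac{\hat n}r,\qquad\|f\|_E^2=\|f_r\|_2^2+\|f/r\|_{L^2(r\le\lambda)}^2.$$
The critical part of the energy identity will be
$$\mathcal Q_\gamma(f)=(2L+1)\,\mathcal T(\hat\alpha,\hat p,|f|^2)+2\,\mathcal T(\hat\alpha,iBf,\langle\hat\psi,f\rangle),\qquad\gamma=\zeta_1/\zeta_0.$$
For fixed $\zeta_0$, this expression is real-linear in $\gamma\in\mathbb C$.

**Lemma 8.** *If $f_r,f/r\in L^2$, then $|\mathcal Q_\gamma(f)|\lesssim|\gamma|\,\|f\|_E^2$ and $\mathcal Q_1(f)\ge0$.*

*Proof.* By scaling and a constant phase rotation, we may assume $\zeta_0=1$. Then $D=1+r^2$ and
$$\hat\alpha=\Big(\frac8D,\frac{16r^2}{D^2}\Big),\qquad\hat p=\frac{2\gamma r}D,\qquad\hat\psi=-i\gamma\Gamma,\qquad B=\partial_r+\frac2{rD}.$$
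We have $|f(r)|^2\lesssim\log(2+r)\|f\|_E^2$, and hence $\|Bf\|_2\lesssim\|f\|_E$. Since $|\hat\alpha|\lesssim1/D$, the first claim follows from Cauchy–Schwarz.

For the second claim we may assume, by density, that $f\in C_c^\infty(0,\infty)$. Use the variable $x=r^2$, with primes denoting $\partial_x$. Put
$$g=-\operatorname{Im}f,\qquad h=\frac xDg,\qquad b=\frac1{xD},\qquad\Phi(x)=\int_0^x\frac{\Gamma D}{\tilde x}\,d\tilde x .$$
Then $Bg\,dr=(D/x)\,h'\,dx$. For $\gamma=1$, direct substitution gives
$$\mathcal T(\hat\alpha,\hat p,|f|^2)=\int\frac{8|f|^2}{D^2}\,r\,dr\ge4\int\frac{h^2}{x^2}\,dx,$$
$$\mathcal T(\hat\alpha,iBf,\langle\hat\psi,f\rangle)=8\int\frac{\Gamma D}{x^2}hh'\,dx-8\int\Phi'h\Big(\int_x^\infty bh'\Big)dx.$$
Since $b$ decreases to zero,
$$2h(x)\int_x^\infty bh'=\int_x^\infty|b'(s)|\;2h(x)\big(h(s)-h(x)\big)\,ds\le\int_x^\infty|b'(s)|\big(h(s)^2-h(x)^2\big)\,ds.$$
The right side equals $\int_x^\infty b\,(h^2)'$. Using Fubini's theorem and $2L+1\ge3$, we obtain
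$$\frac18\mathcal Q_1(f)\ge\int\Big[\frac3{2x^2}-\Big(\frac{\Gamma D}{x^2}-b\Phi\Big)'\,\Big]h^2\,dx.$$

Recall that $\Gamma=(D/x)\log D-1$. Hence $(\Gamma D)'=1+\Gamma-\Gamma/x$. Also $0\le\Gamma\le x/2$, because $x\le D\log D\le x+x^2/2$. It follows that $\Phi'=\Gamma+\Gamma/x\le(\Gamma D)'$, so $\Phi\le\Gamma D$. Therefore
$$x^2\Big(\frac{\Gamma D}{x^2}-b\Phi\Big)'=1-2\Gamma-\frac{3\Gamma}x+\frac{1+2x}{D^2}\Phi\le1 .$$
So the bracket in the integral is positive. ∎

**Proposition 9.** *If $\kappa$ is small, then (B2) holds with $C\ell^5$ in place of $\ell^6$.*

*Proof.* Put $P=\ell^8\mu^2$. This function is increasing in time, and $\varepsilon^4\tau\ell^C\lesssim P$.

*Step 1: the identity.* We have $if_t+\Delta f=S$, where $S=\partial_t^L(W\psi)$. Pairing with $f_t$ gives
$$\frac d{dt}\big[\|f_r\|_2^2+2(S,f)\big]=2(S_t,f).$$
Expand $S_t=\partial_t^{L+1}(U\psi-\frac12|\psi|^2\psi)$ by the Leibniz rule. To remove the terms with an explicit factor $f_t$, set
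$$\mathcal E=\|f_r\|_2^2+2(S,f)-\int\big(W|f|^2-\langle\psi,f\rangle^2\big)\,r\,dr.$$
Then
$$\mathcal E'=(2L+1)(U_1f,f)+2\sum_{k<L}\binom{L+1}k(U_{L+1-k}\psi_k,f)+\mathcal R.\tag{5.2}$$
Here $|\mathcal R|$ is bounded by a sum of terms $C\|\psi_q\psi_j\psi_kf\|_1$ with $q+j+k=L+1$ and $q\le j\le k\le L$. Since $q<L$, each term is at most
$$C\|\psi_q\|_\infty\|\psi_j\|_2\|\psi_k\|_2\|f\|_\infty\lessapprox\varepsilon^4\tau^{-2}.$$
Thus $\mathcal R=O(P\tau^{-3})$.

By (2.9), the rest of (5.2) is a linear combination of the quantities
$$\mathcal T^{qjk}=\mathcal T(\alpha_q,p_j,\langle\psi_k,f\rangle),\qquad q+j+k=L.$$
The coefficient of $\mathcal T^{00L}$ is $2L+1$, and that of $\mathcal T^{0L0}$ is $2$.

*Step 2: the noncritical terms.* By (5.1), (3.2) and (4.2), the outer part of every $\mathcal T^{qjk}$ is $\lessapprox\varepsilon^4\tau^{-2}$, and so is $O(P\tau^{-3})$.

In the inner region, (B2) and (4.6)–(4.8) give, for $q\le L$ and $j,k<L$,
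$$|\alpha_q|\lesssim\frac{\mathrm{lg}}{\lambda\tau^q},\qquad\|\mathrm{lg}\cdot p_j\|_{L^2(r\le\rho)}\lesssim\frac{\ell\lambda}{\tau^{j+1}},\qquad\psi_k^*\lesssim\frac{\ell\lambda}{\tau^{k+1}}.\tag{5.3}$$
So if $j,k<L$, the inner part is $\lesssim\ell^2\lambda\tau^{-L-2}\cdot\ell^6\mu/\tau\sim P\tau^{-3}$.

The same estimates apply when $q+j+k=L-1$, and then both parts gain a factor $\tau$. They also hold with $if$ in place of $f$. The cubic part of $S$, paired with $f$ or $if$, is $\lessapprox\varepsilon^4\tau^{-1}$, and so is $\|\psi f\|_2^2$. Hence
$$|(S-Uf,f)|+|(S-Uf,if)|\lesssim P\tau^{-2},\tag{5.4}$$
$$\mathcal E=\|f_r\|_2^2+(Uf,f)+O(P\tau^{-2}).\tag{5.5}$$

*Step 3: the two critical terms.* In the inner region, (4.1) and Lemma 6 give
$$|\alpha-\hat\alpha|\lesssim\ell^{-14}/\lambda,\qquad\|p-\hat p\|_{L^2(r\le\rho)}+|\psi-\hat\psi|\lesssim\ell^{-13}\lambda/\tau.\tag{5.6}$$
By (2.5),
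$$p_L-iBf=\frac ir\Big[(n-\hat n)f+\sum_{j=1}^L\binom Ljn_j\psi_{L-j}\Big].$$
This is $O(\mu/\tau)$ in $L^2(r\le\rho)$, by (4.6), (4.8) and $|n-\hat n|\lesssim\ell^{-14}$. By (5.1) and (5.3), replacing $p_L$ by $iBf$ in the inner part of $\mathcal T^{0L0}$ costs $O(\ell^7\mu^2\tau^{-3})$.

Next replace $\alpha,p,\psi$ by $\hat\alpha,\hat p,\hat\psi$ in the inner parts of both critical terms. Since $\|Bf\|_2+\|f\|_\infty\lesssim\ell^6\mu/\tau$, the estimates (5.1) and (5.6) show that this costs
$$O\big(\ell^{-13}\tau^{-1}(\ell^6\mu/\tau)^2\big)=O(\mu^2\tau^{-3}).$$
The outer parts of the two integrals in $\mathcal Q_\gamma$ are $\lessapprox\lambda^2\rho^{-2}\varepsilon^2\tau^{-3}\lessapprox\varepsilon^4\tau^{-2}$. Altogether,
$$\mathcal E'=\mathcal Q_\gamma(f)+O(P\tau^{-3}).$$

*Step 4: integration.* By (3.1) and Lemma 8,
$$\mathcal Q_\gamma=-\frac L\tau\mathcal Q_1+\mathcal Q_{\gamma+L/\tau}\le C\Big(1+\frac\kappa\tau\Big)\|f\|_E^2.$$
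We have $U\ge0$ everywhere. For $r\le\lambda$ we also have $U\ge\int_r^{2r}2n^2s^{-3}\,ds\gtrsim r^{-2}$. So (5.5) gives $\|f\|_E^2\le C\mathcal E+C'P\tau^{-2}$.

These constants do not depend on $\kappa$. We fix $\kappa$ so small that
$$\mathcal E'\le(C+1/\tau)\,\mathcal E+CP\tau^{-3}.$$
Lemmas 4 and 7 give $\mathcal E(0)\lesssim P(0)$. Integrating $(\tau e^{-Ct}\mathcal E)'\le CP\tau^{-2}$ yields $\|f\|_E^2\lesssim P\tau^{-2}$.

Next, $\frac d{dt}\|f\|_2^2=2(S-Uf,if)$. So (5.4) gives $\|f\|_2^2\lesssim P/\tau$. Finally, the bound $|f|^2\lesssim\log(2+y)\|f\|_E^2$, used on $\lambda\le r\le1$, gives $\|f/r\|_2\lesssim\ell\|f\|_E+\|f\|_2$. The left side of (B2) is therefore $O(\ell^5\mu/\tau)$. ∎

## 6. The law for the scale

**Proposition 10.** *While $u$ is trapped,*
$$\zeta_L/\mu=Z_c^{(L)}(t)+o(1).$$
*If $u$ is trapped for all $t<T$, then $\zeta_L/\mu$ converges as $t\uparrow T$.*

*Proof.* For $\operatorname{Re}\sigma\ge0$, put
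$$F(\sigma)=i\big(e^{\sigma\Delta}\psi_{L-1}(0)\big)\big|_{r=0}.$$
If also $\sigma\ne0$, put
$$K(s,\sigma)=\frac1{2\sigma}\int_0^\infty e^{-r^2/4\sigma}N(s,r)\,r\,dr.$$
An integration by parts shows that $i(e^{it\Delta}g_c)|_{r=0}=Z_c'(t)$. We also have $\int(1+|\xi|^{1/2})|\mathcal F\phi|\,d\xi\lesssim\|\phi\|_{H^2}$, where $\mathcal F$ is the Fourier transform on $\mathbb R^2$. So Lemma 4 and (2.4) give
$$F(it)=\varepsilon\ell_0Z_c^{(L)}(t)+O(\varepsilon^2),\qquad|F(\sigma)-F(\sigma')|\lesssim\varepsilon\ell_0|\sigma-\sigma'|^{1/4}.\tag{6.1}$$

Let $\sigma_t=\rho^2/\ell=\tau\ell^{-21}$. We compare
$$J(t)=F(\sigma_t+it)+\int_0^tK\big(s,\sigma_t+i(t-s)\big)\,ds$$
with
$$I(t)=F(iT)+\int_0^tK\big(s,i(T-s)\big)\,ds.$$

*Step 1: the value of $J$.* Since $(i\partial_t+\Delta)\psi_{L-1}=N$, Duhamel's formula shows that $J$ is a Gaussian average:
$$J(t)=\frac1{2\sigma_t}\int_0^\infty e^{-r^2/4\sigma_t}\,i\psi_{L-1}(t,r)\,r\,dr.$$
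The Gaussian has mass $e^{-\ell/4}$ in the outer region, so that region contributes $O(\mu)$. In the inner region, (4.8) gives $i\psi_{L-1}=\zeta_L\log(1+y^2)+O(\mu)$. Since $\log(\sigma_t/\lambda^2)=\ell+O(\log\ell)$, we obtain
$$J=\ell\zeta_L+O(\mu\log\ell).\tag{6.2}$$

*Step 2: the derivative of $I$.* At each time $s$, split $N=N^{\rm in}+N^{\rm out}$, where $N^{\rm in}=(N-N(\rho))\mathbf 1_{r\le\rho}$. Split $K$ accordingly. By (4.9), $N^{\rm in}$ also satisfies (4.10). Integration by parts gives
$$K^{\rm out}(s,\sigma)=N(\rho)+\int_\rho^\infty e^{-r^2/4\sigma}N_r\,dr,\tag{6.3}$$
so $|K^{\rm out}|\lessapprox\varepsilon^3$. In the inner region, $e^{ir^2/4\tau}=1+O(\ell^{-20})$. Therefore
$$I'=K(t,i\tau)=-\frac{\zeta_L}\tau+O\Big(\frac{\ell^{-14}\mu}\tau\Big).\tag{6.4}$$

*Step 3: comparison of $I$ and $J$.* Let $\sigma=\sigma_t+i(t-s)$ and $\sigma'=i(T-s)$. With $\tau=T-t$, we have
$$\Big|\frac1\sigma-\frac1{\sigma'}\Big|\lesssim\beta(s):=\frac\tau{(T-s)(\sigma_t+t-s)},\qquad\big|e^{-r^2/4\sigma}-e^{-r^2/4\sigma'}\big|\lesssim\min(1,r^2\beta).$$
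Since $\rho(s)^2\le|\sigma'|$, (4.10) gives
$$|K^{\rm in}(s,\sigma)-K^{\rm in}(s,\sigma')|\lesssim\mu(s)\beta(s).$$
From $\mu'/\mu=-2L/(\ell\tau)$ we get $\mu(s)\le\mu(t)\big((T-s)/\tau\big)^{1/2}$. Hence
$$\int_0^t\mu(s)\beta(s)\,ds\le\mu(t)\int_0^\infty\frac{\tau^{1/2}\,dx}{(\tau+x)^{1/2}(\sigma_t+x)}\lesssim\mu\log\ell.$$

By (6.3) and (4.9),
$$|K^{\rm out}(s,\sigma)-K^{\rm out}(s,\sigma')|\lessapprox\varepsilon^3\beta^{1/4}\le\varepsilon^3\tau^{1/4}(t-s)^{-1/2}.$$
The time integral of this difference is $O(\mu)$. By (6.1), $F(\sigma_t+it)-F(it)=O(\mu)$ as well. Combining these bounds with (6.2), we obtain
$$\ell\zeta_L=I+F(it)-F(iT)+O(\mu\log\ell).\tag{6.5}$$

*Step 4: the ODE.* Equations (6.1), (6.4) and (6.5) give
$$I'+\frac I{\ell\tau}=O\Big(\frac{\mu\log\ell+\varepsilon\ell_0\tau^{1/4}}{\ell\tau}\Big).$$
Since $\ell'=(2L-1)/\tau$, the homogeneous equation is solved by
$$\ell\mu=\varepsilon\ell_0(\ell_0/\ell)^{1/(2L-1)}.$$
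This is the origin of the exponent in (1.2). It follows that
$$\Big|\Big(\frac I{\ell\mu}\Big)'\Big|\lesssim\frac{\log\ell}{\ell^2\tau}+\frac{\tau^{-3/4}}{\ell_0}.$$
The right side has integral $O(\log\ell_0/\ell_0)$ over $[0,T)$. Hence $I/(\ell\mu)=Z_c^{(L)}(T)+o(1)$, and this quotient converges if $u$ remains trapped.

Finally,
$$0\le\frac{\varepsilon\ell_0}{\ell\mu}-1\lesssim\frac{\log(T/\tau)}{\ell_0}.$$
So by (6.1), the quotient $(F(it)-F(iT))/(\ell\mu)$ equals $Z_c^{(L)}(t)-Z_c^{(L)}(T)+o(1)$, and it tends to zero as $t\uparrow T$. Dividing (6.5) by $\ell\mu$ proves both claims. ∎

## 7. Proof of Theorem 1

### The equations for the parameters

Suppose that $u$ is trapped, and let $j<L$. By (2.6), (4.1) and (B3), we have $|\partial_rz_j(t,\Lambda)|\lessapprox\lambda^2\tau^{-j-1}$. Also $|\Lambda'|\lesssim\lambda/\tau$. Hence
$$\zeta_j'=\zeta_{j+1}+O(\mu\tau^{L-j-1}/\ell).\tag{7.1}$$
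Since $\mu'/\mu=O(1/(\ell\tau))$, it follows that
$$\delta_j'=\delta_{j+1}+O(\tau^{L-j-1}/\ell),\qquad\tau Y_j'=(L-j)Y_j+Y_{j+1}+O(1/\ell).\tag{7.2}$$
All derivatives of $Z_c-Z_*$ vanish at $t=0$. So Proposition 10, Lemma 4 and integration of (7.2) give
$$\delta_j=(Z_c-Z_*)^{(j)}+o(1)=O(a_0)+o(1)\qquad(0\le j\le L).\tag{7.3}$$
In particular $|Y_L|\le\kappa/4$ when $a_0$ and $\varepsilon$ are small.

### The only way to leave the trap

Let $t_*(a)\in(0,T]$ be the supremum of the times $t'$ such that $u$ is trapped on $[0,t']$ with $|Y|<\kappa$. Suppose that $t_*<T$.

We first check that the solution continues past $t_*$. In this paragraph, bounds are uniform on $[0,t_*)$ but may depend on $\varepsilon$ and $t_*$. By (2.3) and Section 4, $\nabla u$ and $\psi$ are bounded in $L^2\cap L^\infty$. Likewise $p$, $p/r$, $\psi_1$ and $A\psi$ are bounded in $L^2$. By (2.5), so is $p_r$. Since
$$|\nabla u_t|\lesssim|p_r|+|p|/r+|p||\nabla u|,$$
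$u_t$ is bounded in $H^1$. The identity $\Delta u=-u\times u_t-|\nabla u|^2u$ then bounds $\nabla u$ first in $H^1$ and next in $H^2$. So $u$ continues past $t_*$. Lemma 5 gives $|w|\le1+C/r$, so $u(t_*)\in\mathcal O$.

Lemma 6, Proposition 9 and (7.3) strictly improve every bootstrap bound except the one on $Y$. All the quantities involved are continuous in time, by Lemma 2 and (2.4). Hence $|Y(t_*)|=\kappa$. At that time, (7.2) gives
$$\frac\tau2\frac d{dt}|Y|^2\ge\frac12|Y|^2-|Y|\Big(|Y_L|+\frac C\ell\Big)>0.\tag{7.4}$$

### Choice of the parameters

Suppose that $t_*(a)<T(a)$ for every $|a|\le a_0$. By the local theory and Lemma 2, $Y$ is jointly continuous in $(t,a)$, up to and slightly beyond the exit time. The time $t_*$ is the first time at which $|Y|=\kappa$, and the crossing is transversal by (7.4). So $t_*$ is continuous in $a$. Therefore
$$\Psi(a)=\big(\delta_j(t_*(a))\big)_{j<L}\in\mathbb C^L$$
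is continuous. It never vanishes, because $|Y(t_*)|=\kappa$.

Let $\tau_*=T-t_*$. For small $\varepsilon$, (7.3) gives $\kappa\tau_*^L\lesssim|\Psi(a)|\lesssim a_0$. By (1.3), the vector $\big((Z_c-Z_*)^{(j)}(T)\big)_{j<L}$ equals $a$. Moreover $\|Z_c-Z_*\|_{C^L[0,2]}\lesssim a_0$. So (7.3) yields
$$|\Psi(a)-a|\le Ca_0\tau_*+o(1)\le C'a_0(a_0/\kappa)^{1/L}+o(1)\le a_0,$$
provided that $a_0$, and then $\varepsilon$, are small enough. By Brouwer's theorem, $a\mapsto a-\Psi(a)$ has a fixed point in the ball $|a|\le a_0$. At that point $\Psi$ vanishes, which is a contradiction.

Thus for some $a$ the solution is trapped on all of $[0,T)$.

### The asymptotics

Fix this solution. From now on $o(1)$ refers to the limit $t\uparrow T$.

By Proposition 10, $\zeta_L/\mu$ converges to a limit $\zeta^*$ close to $Z_G^{(L)}(1)$, so $\zeta^*\ne0$. For $j<L$ we have $\zeta_j\to0$. Integrating (7.1) backward from $T$ gives
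$$\zeta_0=(\zeta^*+o(1))\,\mu\,\frac{(-\tau)^L}{L!}.$$
Since $\mu=(C+o(1))|\log\tau|^{-2L/(2L-1)}$ with $C>0$, the scale $\lambda=|\zeta_0|$ obeys the law in (1.2). The solution blows up at $T$, because $\|\nabla u\|_\infty\ge|\chi(t,\Lambda)|\sim1/\lambda$.

Define a $C^1$ function $\Theta$ by $\lambda e^{-i\Theta}=e^{-i\vartheta(t,\Lambda)}\zeta_0$. By (4.3), (2.6) and (B3),
$$\Big|\frac d{dt}\vartheta(t,\Lambda(t))\Big|\lessapprox\varepsilon^2\tau^{-1/2}+\lambda^2\tau^{-2}.$$
So this derivative is integrable. As $\arg\zeta_0$ converges, $\Theta$ converges too.

It remains to prove convergence in $\dot H^1$. Write $u^Q=e^{\Theta R}Q(\cdot/\lambda)$, with profile $v^Q$. Since $\|\psi_1\|_2\lessapprox\varepsilon\tau^{-1/2}$, the function $\psi(t)$ has a limit $\psi^T$ in $L^2$. Also $\|\nabla u^Q\|_{L^2(r\ge\rho)}\lesssim\lambda/\rho\to0$. Fix $r_0>0$ and consider three regions.

- **The region $r\le\rho$.** By (4.1) and (2.6), $rw=\lambda e^{-i\Theta}(1+O(\ell^{-14}))$. Hence $|v-v^Q|\lesssim\ell^{-14}y/(1+y^2)$. By (2.3), $|\nabla(u-u^Q)|\lesssim|\psi|+|v-v^Q|/r$. This tends to zero in $L^2(r\le\rho)$.

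- **The region $\rho\le r\le r_0$.** By (2.3), (4.5) and Hardy's inequality, the $L^2$ norm of $\nabla u$ on this region is $\lesssim\lambda/\rho+\|\psi\|_{L^2(r\le r_0)}$.

- **The region $r\ge r_0$.** The bounds of Lemma 5 with $j=1$ are integrable in time. So $z/r$ and $\vartheta$ converge uniformly, and $z/r^2$ converges in $L^2$. Thus $w$ converges uniformly, while $w/r$ and $w_r=\psi/m-w/r$ converge in $L^2$. Hence $\nabla u$ converges in $L^2(r\ge r_0)$.

Therefore
$$\limsup_{t,t'\uparrow T}\big\|(u-u^Q)(t)-(u-u^Q)(t')\big\|_{\dot H^1}\lesssim\|\psi^T\|_{L^2(r\le r_0)}.$$
Letting $r_0\to0$ shows that $u-u^Q$ converges in $\dot H^1$. This proves (1.2), and with it Theorem 1 and Theorem A. ∎
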